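\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}\ }
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\T}{\Theta}
\newcommand{\lra}{\longrightarrow}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Tangent spaces at stable bundles]{The tangent space to the moduli
space of rank two bundles at a stable point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a non-hyperelliptic curve of genus $g\geq4$. Van Geemen and Izadi
found the embedded tangent spaces, in $|2\Theta|$, to the moduli space of rank
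two bundles with trivial determinant at its singular points. We determine them
at all the other points. The tangent space at a stable bundle $E$ is the
annihilator of the scheme of rank two bundles $F$ with canonical determinant
and $h^0(E\otimes F)\geq4$. If $E$ is very stable, or lies outside an explicit
set of dimension at most $2g+8$, it is also the system of divisors containing
the scheme of line bundles $L$ of degree $g-1$ with $h^0(E\otimes L)\geq2$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $C$ is a smooth projective non-hyperelliptic complex curve of genus
$g\geq4$, with canonical bundle $\omega$ and theta divisor
$\T\subset Pic^{g-1}C$. Write $\cM_\cO$ and $\cM_\omega$ for the moduli spaces
of semi-stable rank two bundles with determinant $\cO$ and $\omega$. The theta
map
\[
\Delta:\cM_\cO\lra|2\T|,\qquad
E\longmapsto D_E=\{L:\;h^0(E\otimes L)>0\},
\]
is an embedding. Brivio and Verra \cite{BV} showed that it is injective and
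immersive at stable bundles, and van Geemen and Izadi \cite{vGI} treated the
remaining points. Let $\bT_E\subset|2\T|$ be the embedded tangent space at $E$.

There is also a morphism $\cM_\omega\to|2\T|^*$, $F\mapsto H_F$, and
$D_E\in H_F$ exactly when $h^0(E\otimes F)>0$ \cite{Be}. For
$F=L\oplus\omega L^{-1}$, the hyperplane $H_F$ consists of the divisors through
$L$. The main theorem of \cite{vGI} gives equations for the tangent spaces at
the non-stable points:
\[
\bT_{\xi\oplus\xi^{-1}}=\{D\in|2\T|:\;Sing(\T_\xi)\subset D\},
\qquad \xi\in Pic^0C.
\]
These points form a $g$-dimensional subvariety of the $(3g-3)$-dimensional
space $\cM_\cO$. We give equations at every other point. The number
$h^0(E\otimes F)$ is even, and the locus
\[
\cZ_E=\{F\in\cM_\omega:\;h^0(E\otimes F)\geq4\}
\]
has a natural Pfaffian scheme structure (see \ref{pf}). Let
$\langle\cZ_E\rangle$ be the span of this scheme in $|2\T|^*$.

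\begin{theorem}\label{A}
For every stable bundle $E\in\cM_\cO$,
\[
\bT_E=\langle\cZ_E\rangle^\perp .
\]
\end{theorem}

Neither $C$ nor $E$ is assumed general, and nothing is assumed about the
dimension of $\cZ_E$. When $\cZ_E$ is reduced, the formula reads
$\bT_E=\bigcap_{F\in\cZ_E}H_F$.

One can ask whether decomposable bundles $F$ suffice, as they do in \cite{vGI}.
The inverse image of $\cZ_E$ in $Pic^{g-1}C$ is the determinantal scheme
\[
W_E=\{L\in Pic^{g-1}C:\;h^0(E\otimes L)\geq2\},
\]
whose expected dimension is $g-4$.

\begin{theorem}\label{B}
If $E\in\cM_\cO$ is stable and $\dim W_E\leq g-4$, then
\[
\bT_E=\{D\in|2\T|:\;W_E\subset D\}.
\]
\end{theorem}

We verify the hypothesis by a theorem of Martens type. Let
$\Sigma_E\subset Pic^{g-1}C$ be the set of $L$ for which there are non-zero
sections $s$ of $E\otimes L$ and $t$ of $E\otimes\omega L^{-1}$ with
$s\wedge t=0$. As sets, $Sing(D_E)=W_E\cup\Sigma_E$. The empty set has
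dimension $-1$.

\begin{theorem}\label{C}
If $E\in\cM_\cO$ is stable and $\dim\Sigma_E\leq g-5$, then
$\dim W_E\leq g-4$. This applies to every very stable $E$, and to every $E$
without line subbundles of degree $\geq-5$.
\end{theorem}

Here very stable means that there is no non-zero nilpotent map
$E\to E\otimes\omega$. Such bundles form a dense open set \cite{Lau}. For them
$\Sigma_E$ is empty, so $\bT_E$ consists of the divisors which contain
$Sing(D_E)$, taken with its determinantal structure. The bundles having a line
subbundle of degree $\geq-5$ depend on at most $2g+8$ parameters. We do not
know whether the formula of Theorem \ref{B} holds for every stable bundle. Its
hypothesis can fail (see \ref{rem}).

In genus three $\cM_\cO$ is the Coble quartic, and Pauly \cite{Pa} proved that
its tangent hyperplane at $E$ is $H_F$ for a bundle $F$ with
$h^0(E\otimes F)=4$. Theorem \ref{A} extends this to higher genus. The tangent
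space at the trivial bundle is studied further in \cite{PP}, and the
singularities of the divisors $D_E$ in \cite{CT} and \cite{HH}. We know of no
earlier equations for $\bT_E$ at a stable point when $g\geq4$.

The proof of Theorem \ref{A} restricts theta functions to Bertram's spaces of
extensions \cite{Ber}, as in \cite{vGI}. The representation of $E$ by a quadric
of rank at most six, and the use of this quadric to study $d\Delta$, are due to
Brivio and Verra \cite{BV}. We prove what is needed about it in Section
\ref{four}. In Section \ref{six} we pass to Pfaffian cubics. There a theta
function vanishing on $\cZ_E$ yields a deformation of a map from $C$ to a
Grassmannian, hence a deformation of $E$. Theorems \ref{B} and \ref{C} are
proved in Section \ref{jac}, using Mukai's transform and the symmetry of the
divisors in $|2\T|$.

\section{Pfaffians and extensions}

This section defines $\cZ_E$, proves one inclusion in Theorem \ref{A}, and
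describes the restriction of theta functions to spaces of extensions. From now
on $E\in\cM_\cO$ is a fixed stable bundle.

\subsection{Theta functions.}
Put $V=H^0(Pic^{g-1}C,\cO(2\T))$ and let $\cL$ be the inverse determinant of
cohomology on $\cM_\omega$. Restriction to the bundles $L\oplus\omega L^{-1}$
identifies $H^0(\cM_\omega,\cL)$ with $V$ \cite{Be}. These sections extend to
the smooth stack of all rank two bundles with determinant $\omega$, because the
unstable locus has codimension at least two.

Let $\theta_E\in V$ be an equation of $D_E$ and let $T_E\subset V$ be the cone
over $\bT_E$. It is spanned by $\theta_E$ and its derivatives $\dot\theta_v$
along the first order deformations $v\in H^1(End_0E)$. By \cite{BV},
$\dot\theta_v\notin\bC\theta_E$ when $v\neq0$.

\subsection{The scheme $\cZ_E$.}\label{pf}
The bundle $E\otimes F$ carries a non-degenerate quadratic form with values in
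$\omega$. When $E$ and $F$ vary in families, its cohomology is therefore
computed locally by a skew-symmetric matrix $\phi$, of even size $2n$, and the
Pfaffians of these matrices glue \cite{LS}. For fixed $E$ the resulting section
of $\cL$ is $\theta_E$, as one sees on the bundles $L\oplus\omega L^{-1}$. The
same holds for a first order deformation of $E$.

Let $\cI_E$ be the ideal generated by the Pfaffians of size $2n-2$. The minors
of size $2n-1$ generate $Pf(\phi)\cI_E$. So, by the invariance of Fitting
ideals, $\cI_E$ does not depend on $\phi$ over a smooth base on which
$Pf(\phi)\neq0$. It is therefore an ideal sheaf on the stack. We define $\cZ_E$
as the scheme-theoretic image in $\cM_\omega$ of the semi-stable part of its
zero locus. Thus $f\in V$ vanishes on $\cZ_E$ if and only if it is a section of
$\cI_E\otimes\cL$ on every family of semi-stable bundles.

Both coefficients of $Pf(\phi+\epsilon\phi')$ modulo $\epsilon^2$ lie in
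$\cI_E$. Hence
\begin{equation}\label{easy}
\bT_E\subset\langle\cZ_E\rangle^\perp\subset\{D\in|2\T|:\;W_E\subset D\}.
\end{equation}

\subsection{Spaces of extensions.}
Let $L\in Pic^{g-1+m}C$ with $m\geq0$, and put $R=H^0(L^2)$. The vector space
$R^*$ parametrizes the extensions
\[
0\lra\omega L^{-1}\lra F_e\lra L\lra0,\qquad e\in R^*.
\]
After trivializing $\cL$ on $R^*$, each $f\in V$ pulls back to a form
$f_L\in S^mR$ \cite{Ber}. For $m=0$ this is the value $f(L)$. A point $x\in C$
defines, up to a scalar, an element $ev_x\in R^*$. We write $\partial_x$ for
the derivative in this direction. The next lemma is contained in Bertram's
results.

\subsection{Lemma.}\label{der}
{\it Let $m\geq1$. There is a constant $a\neq0$, independent of $f$, such that
\[
\partial_xf_L=a\,f_{L(-x)}\in S^{m-1}H^0(L^2(-2x)).
\]
In particular $\partial_x^2f_L=0$. If $f_L=0$ for general $L$, then $f=0$.}

\ts Let $F'\subset F_e$ be the inverse image of $L(-x)$. The bundles containing
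$F'$ with quotient $\bC_x$ form a projective line on which $\cL$ has degree
one. They are the $F_{e+t\,ev_x}$, $t\in\bC$, and the extension of $L(-x)$ by
$\omega L^{-1}(x)$ given by the restriction $\bar e$ of $e$ to
$H^0(L^2(-2x))$. Hence
\[
f_L(e+t\,ev_x)=f_L(e)+t\,a(e)f_{L(-x)}(\bar e).
\]
The function $a$ is regular and nowhere zero on $R^*$, so it is constant.
Applying the formula $m$ times gives the last assertion. \qed

\subsection{The determinant map.}\label{det}
Suppose that $G=E\otimes L$ is globally generated and $h^1(G)=0$. Then
$H=H^0(G)$ has dimension $2m$, and evaluation defines a map $\gamma$ from $C$
to the Grassmannian of rank two quotients of $H$. Its Pl\"ucker coordinates are
given by
\[
p:\wedge^2H\lra R,\qquad p(s,t)=s\wedge t.
\]
We regard $p$ as an element of $\wedge^2H^*\otimes R$. Its value $p(x)$ at
$ev_x$ is a skew form of rank two with kernel $H(-x):=H^0(G(-x))$.

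The cohomology of $E\otimes F_e$ is computed by the coboundary map $H\to H^*$,
which is $p(e)$. So $(\theta_E)_L$ is a non-zero multiple of
$p^m\in\wedge^{2m}H^*\otimes S^mR\cong S^mR$. If $p^m\neq0$, as is the case for
general $L$ by Lemma \ref{der}, the pull-back of $\cI_E$ to $R^*$ is generated
by the coefficients of $p^{m-1}$.

\subsection{Lemma.}\label{def}
{\it Let $c\in\wedge^2H^*\otimes R$, and suppose that $c(x)$ restricts to zero
on $H(-x)$ for general $x\in C$. Then $p^{m-1}\wedge c=t_L$ for some
$t\in T_E$.}

\ts By continuity the condition holds for all $x$. It says that $c(x)$ is
tangent at $p(x)$ to the cone over the Grassmannian. Hence $p+\epsilon c$
satisfies the Pl\"ucker equations modulo $\epsilon^2$ and defines a first order
deformation of $\gamma$. The pull-back $G_\epsilon$ of the universal quotient
has constant determinant $L^2$, and its determinant map is $p+\epsilon c$. The
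Pfaffian attached to the deformation $G_\epsilon\otimes L^{-1}$ of $E$ is thus,
up to a unit,
\[
(p+\epsilon c)^m=p^m+\epsilon\,m\,p^{m-1}\wedge c.
\]
By homogeneity we may take the unit in $\bC[\epsilon]/(\epsilon^2)$, and the
lemma follows. \qed

\section{Twists with four sections}\label{four}

The aim of this section is Corollary \ref{inj}: an element of $T_E$ is
determined by its restriction to a general space of extensions with $m=2$.

\subsection{Line subsheaves.}\label{sub}
We use Martens' theorem \cite[Ch.\ IV]{ACGH} in the form $\dim W^1_d\leq d-3$
for $d\leq g-1$. The variety $W^1_g$ is irreducible of dimension $g-2$.

Let $X_j\subset Pic^{-j}C$ be the set of line bundles with a non-zero map to
$E$. It is empty for $j\leq0$. Adding $C$ to a proper subvariety of the
jacobian raises its dimension by one. For $\lambda\in X_j$ and $B$ effective of
degree $g-1-j$ we have $\lambda^{-1}(B)\in D_E$. Therefore
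\begin{equation}\label{Xj}
\dim X_j\leq j\qquad(1\leq j\leq g-1).
\end{equation}
For $L\in Pic^{g-1+m}C$, we have $h^1(E\otimes L(-x))>0$ exactly when
$\omega^{-1}L(-x)\in X_{g-m}$. By (\ref{Xj}), the hypotheses of \ref{det} hold
for general $L$ when $m=2$ or $3$.

\subsection{Lemma.}\label{nodiv}
{\it We have $\dim W_E\leq g-2$.}

\ts Suppose that $W_E$ contains a divisor, and let $L\in Pic^{g+1}C$ be
general. For each $x$ there is a $y$ with $L(-x-y)\in W_E$, and then
$H(-x)=H(-x-y)$. So $\gamma$ is not birational onto its image, and $G$ is
pulled back by a map $\pi:C\to C'$ of degree at least two. As $G$ is stable,
$C'$ is not rational. Up to isomorphism there are only countably many such
$\pi$. For each of them, $L^2\in\pi^*Pic\,C'$ is a proper closed condition on
$L$. This is a contradiction. \qed

\subsection{Proposition.}\label{rank6}
{\it For general $L\in Pic^{g+1}C$, the map $p:\wedge^2H\to R$ is injective.}

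\ts A decomposable element of the kernel gives two independent sections of a
line subbundle of $G$. Then $L=\lambda^{-1}A$ with $\lambda\in X_j$ and
$A\in W^1_{g+1-j}$. By \ref{sub}, such $L$ depend on at most $g-1$ parameters.
So if the proposition fails, the kernel contains an element of rank four for
general $L$. Its inverse is a symplectic form on $H$ for which every $H(-x)$ is
Lagrangian.

Take a general $M\in Pic^gC$ and put $U=H^0(E\otimes M)$, a plane. The curve
$x\mapsto M(-x)$ has intersection number $2g$ with $D_E$. It meets every
component of $D_E$, and only at general points. If $M(-x)\in D_E$, then by
Lemma \ref{nodiv} there are sections, unique up to scalars,
\[
0\neq s_x\in U\ \text{ with }s_x(x)=0,\qquad
0\neq t_x\in H^0(E\otimes\omega M^{-1}(x)).
\]
For general $y$, put $L=M(y)$, so that $U=H(-y)$. The symplectic form defines a
projective isomorphism
\[
\tau_y:\bP U\lra\bP(H/U)=\bP E_y,\qquad s\longmapsto s^\perp/U.
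\]
Since $s_x\in H(-x)$, the line $\tau_y(s_x)$ is the image of $H(-x)$ in $G_y$.
For $u\in H(-x)$, the form $u\wedge t_x\in H^0(\omega(y))$ has no residue at
$y$. Hence
\begin{equation}\label{tau}
\tau_y(s_x)=[t_x(y)].
\end{equation}

Let $b$ be the largest number of zeros of a non-zero section of $E\otimes L'$,
where $L'$ is a general point of a component of $D_E$. Since $D_E$ is
symmetric, each $t_x$ has at most $b$ zeros.

Suppose $b\geq1$. Some $s\in U$ has a zero divisor $B$ of degree $b+1$, and
$b+1\leq g-1$ by stability. As $M^{-1}(B)\in X_{g-b-1}$ and $M$ is general,
(\ref{Xj}) shows that $B$ is reduced. By (\ref{tau}), the $t_x$ with $x\in B$
are rational sections of one line subbundle
$\mu\subset E\otimes\omega M^{-1}$. Each has a pole at $x$, because
$h^0(E\otimes\omega M^{-1})=0$. Thus
\[
h^0(\mu(B))\geq b+1,\qquad \deg\mu(B)\leq2b\leq2g-4.
\]
Clifford's theorem excludes this on a non-hyperelliptic curve.

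So $b=0$. At a general point $L'$ of a component of $D_E$, the sections $s$ of
$E\otimes L'$ and $t$ of $E\otimes\omega L'^{-1}$ then span non-isomorphic
subbundles of $E$. The differential $s\wedge t$ of $\theta_E$ is therefore
non-zero, and $D_E$ is reduced. We obtain $2g$ distinct points $x_i$ with
$M(-x_i)\in D_E$. The points $[s_{x_i}]\in\bP U$ are distinct as well.

By (\ref{tau}) for three of the $x_i$, the maps $\tau_y$ depend rationally on
$y$. They are thus induced by a nowhere zero, generically bijective map
\[
\tau:U\otimes\nu\lra E\otimes\omega M^{-1},
\]
where $\nu$ is a line bundle. Write $\deg\nu=-1-z$. The map $\tau(s_{x_i})$
lands in the subbundle $\cO(-x_i)$ spanned by $t_{x_i}$. Its zero divisor $B_i$
has degree $z$, and $\nu^{-1}\cong\cO(B_i+x_i)$. The $B_i$ are pairwise
disjoint and $\det\tau$ vanishes on their sum, so
\[
2gz\leq\deg(\det\tau)=2g-2+2z.
\]
Hence $z\leq1$. The divisors $B_i+x_i$ are linearly equivalent, have degree at
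most two, and are not all equal. This is impossible on $C$. \qed

\subsection{Corollary.}\label{inj}
{\it For general $L\in Pic^{g+1}C$, the map $T_E\to S^2R$, $t\mapsto t_L$, is
injective.}

\ts Let $t=a\theta_E+\dot\theta_v$ with $t_L=0$. Lift the sections of $G$ to
the deformation given by $v$, and let $p+\epsilon c$ be the resulting
determinant map. Then $p\wedge(c+a'p)=0$ for some $a'\in\bC$. The six
coefficients of $p$ are independent linear forms, so their linear syzygies are
the Koszul ones. Hence $c+a'p$ is obtained from $p$ by an element of
$\mathfrak{so}(\wedge^2H^*)=\mathfrak{sl}(H)$. Changing the lifts by an element
of $\mathfrak{gl}(H)$ makes $c=0$. The deformation of $\gamma$ is then trivial,
so $v=0$. Finally $a=0$, since $p^2\neq0$. \qed

\section{Twists with six sections}\label{six}

\subsection{}
In this section $L\in Pic^{g+2}C$ is general. Thus $\dim H=6$ and
$\dim R=g+5$. Put $N=\ker(p:\wedge^2H\to R)$ and let $I\subset S^\bullet R$ be
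the ideal generated by the coefficients of $p^2$.

If $f$ vanishes on $\cZ_E$, then $f_L$ lies in $I$ locally at each $e$ for
which $F_e$ is semi-stable. The main step is to deduce that $f_L\in I$
(Proposition \ref{sat}). We begin with the decomposable elements of $N$.

\subsection{Lemma.}\label{dec}
{\it Each decomposable point of $\bP N$ is $\wedge^2\Pi$, where
$\Pi=H^0(\ell\otimes L)$ for a line subbundle $\ell\subset E$. The subbundles
which occur are all those of degree $-1$, forming a family of dimension at most
one, and finitely many of degree $-2$. In each case
$\dim p(\Pi\wedge H)\geq7$.}

\ts A decomposable point is given by a plane $\Pi\subset H^0(\ell\otimes L)$
for some line subbundle $\ell$. Let $B$ be its base divisor, and put
$\lambda=\ell(-B)\in X_j$. Then $\lambda L\in W^1_{g+2-j}$. Since $L$ is
general, \ref{sub} forces $j\leq2$.

If $\ell\in X_1$, every non-zero map $\ell\to E$ is nowhere zero, by stability.
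Two independent such maps would be dependent at some point, so
$h^0(E\otimes\ell^{-1})=1$. Special bundles have codimension three in
$Pic^{g+1}C$, so $h^0(\ell\otimes L)=2$ for all $\ell\in X_1$.

If $j=2$, there are finitely many possibilities for $\lambda$. Each is a
general point of a surface in $X_2$, and $\lambda L$ is general in $W^1_g$.
Hence $h^0(\lambda L)=2$, and $h^0(E\otimes\lambda^{-1})=1$ by Lemma
\ref{nodiv}. This proves the first two assertions.

The space $H/\Pi$ embeds in $H^0(\ell^{-1}L)$. By the base point free pencil
trick, the kernel of $\Pi\otimes H/\Pi\to R$ embeds in $H^0(\ell^{-2}(B))$. It
remains to show that $h^0(\ell^{-2}(B))\leq1$.

For $j=1$ this holds because the degree is two. For $j=2$ and $B\neq0$ it holds
because $W^1_3$ is finite, while $\lambda$ is general in a surface. For $j=2$
and $B=0$, a failure gives $\dim W^1_4\geq2$. Then $g=4$, and $\ell^{-2}$ fills
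out $W^1_4\cong C^{(2)}$. The inverse image of this surface under squaring is
smooth and connected, since $C$ carries the first homology of the jacobian. So
$X_2$ contains a surface invariant under all points of order two, and $D_E$
contains an invariant divisor. The class of this divisor is $4[D']$ with $D'$
effective. Then $\T-2D'$ is nef, so $\T-D'$ is ample, hence effective. This
contradicts the irreducibility of $\T$. \qed

\subsection{}\label{Y}
Suppose for the next two statements that $p$ is surjective. Then
$\dim N=10-g$ and $\bP R^*=\bP N^\perp\subset\bP\wedge^2H^*$. Let $\bG$ be the
Grassmannian of forms of rank two in $\bP\wedge^2H^*$. It has codimension six,
and $I$ defines
\[
Y=\bP R^*\cap\bG.
\]
For $e\in Y$, let $S_e\subset H$ be the four-dimensional kernel of $e$. Let
$Y_0\subset Y$ be the closed set where $S_e$ contains one of the planes $\Pi$
of Lemma \ref{dec}.

\subsection{Lemma.}\label{Y0}
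{\it We have $\dim Y_0\leq g-3$.}

\ts For fixed $\Pi$, the $e\in\bP R^*$ whose kernel contains $\Pi$ form a
linear space $\Lambda_\Pi$. By Lemma \ref{dec} it has dimension at most $g-3$.
So we need only consider an irreducible one-dimensional family of subbundles of
degree $-1$. It suffices to show that $\Lambda_\Pi\cap\bG$ has dimension at
most $g-4$ for its general member.

We first check that three general members $\ell_1,\ell_2,\ell_3$ generate $E$.
Otherwise the corresponding sections of $\bP E$ have a base point, over some
$x\in C$. Then $\ell_1^{-1}\ell_2^{-1}(-x)$ is effective of degree one for all
pairs. This makes the Abel-Jacobi curve invariant under infinitely many
translations, which is absurd.

The kernel $\kappa$ of $\bigoplus\ell_i\to E$ is therefore a line bundle of
degree $-3$, and $h^0(\kappa L)=0$ for general $L$. Thus
\begin{equation}\label{three}
H=\Pi_1\oplus\Pi_2\oplus\Pi_3.
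\end{equation}

Suppose that $\Lambda_{\Pi_1}$ has dimension $g-3\geq1$ and lies in $\bG$. It
then contains a line of the Klein quadric in $\bP\wedge^2(H/\Pi_1)^*$. The
decomposable elements of $\bP\wedge^2(H/\Pi_1)$ annihilated by this line form
two planes. The images of the $\wedge^2\Pi$ in our family all lie in one of
these planes. So the images of $\Pi_2$ and $\Pi_3$ in $H/\Pi_1$ intersect
non-trivially, contrary to (\ref{three}). \qed

\subsection{Proposition.}\label{proper}
{\it The scheme $Y$ has the expected dimension $g-2$.}

\ts Suppose that $Z$ is a component of dimension $d\geq g-1$. The conormal
space of $\bG$ at $e$ is $\wedge^2S_e$. The intersection is nowhere transversal
along $Z$, so $N\cap\wedge^2S_e\neq0$ for $e\in Z$. If $e\notin Y_0$, this
space has no non-zero decomposable element. It is then spanned by one element
$\sigma(e)$ of rank four. This defines a morphism
\[
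\sigma:Z\setminus Y_0\lra\bP N,\qquad\text{with}\quad
e=[\sigma(e)^2]\in\bP\wedge^4H=\bP\wedge^2H^*.
\]
Let $Z'$ be the closure of its image. It has dimension $d$ in
$\bP N=\bP^{9-g}$. So $g\leq5$, and $Z'$ has dimension at least three and
codimension at most two. The points $u\in Z'$ satisfy $u^2\wedge N=0$. In other
words, the differential of the cubic form $u\mapsto u^3$ on $N$ vanishes along
$Z'$.

We claim that $Z'$ lies in a linear space $\Lambda$ on which this cubic
vanishes. If the cubic is zero, take $\Lambda=\bP N$. If it is the product of a
linear and a quadratic form, then $Z'$ lies in the hyperplane or in the
singular locus of the quadric. If it is irreducible, its general plane section
has at most one singular point, so $Z'$ is itself linear.

By \cite{MM}, there is no $\bP^3$ of skew $6\times6$ matrices of constant rank
four. The decomposable points therefore have codimension at most three in
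$\Lambda$. Hence the set $Z'_0$ of decomposable points of $Z'$ is not empty.

By Lemma \ref{Y0}, $d-1$ general linear forms $h_i$ cut out on $Z$ a complete
curve $\Gamma$ disjoint from $Y_0$. The $d-1$ quadrics $h_i(u^2)=0$ cut out on
$Z'$ the disjoint union of $\sigma(\Gamma)$ and $Z'_0$. But $d-1$ hypersurfaces
meet an irreducible projective variety of dimension $d$ in a connected set
\cite[Theorem 3.3.3]{Laz}. This is a contradiction. \qed

\subsection{Proposition.}\label{sat}
{\it If $f\in V$ vanishes on $\cZ_E$, then $f_L\in I$.}

\ts The bundle $F_e$ is not semi-stable exactly when $e$ lies in the span
$\langle B\rangle\subset R^*$ of an effective divisor $B$ of degree two. Let
$\Omega\subset R^*$ be the union of these spans. The class of $f_L$ in
$S^\bullet R/I$ is supported on $\Omega$. We show that no associated subvariety
of $I$ lies in $\Omega$.

Suppose first that $p$ is not surjective. The ideal $I$ is extended from a
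homogeneous ideal of $S^\bullet(\operatorname{im}p)$. So each associated
subvariety contains the non-zero space $(\operatorname{im}p)^\perp$. Assume that
a non-zero $e$ in this space lies in some $\langle B\rangle$. Then
$\operatorname{im}p\to L^2|_B$ is not surjective, and $\gamma$ is constant on
$B$. Thus $h^0(G(-B))=4$, that is,
\[
h^0(E\otimes\omega L^{-1}(B))=2.
\]
By Lemma \ref{nodiv}, the $M\in Pic^{g-2}C$ with $h^0(E\otimes M)\geq2$ form a
set of dimension at most $g-3$. So there is no such $B$ for general $L$.

Suppose now that $p$ is surjective. Then $S^\bullet R/I$ is the quotient by $N$
of the coordinate ring of $\bG$, which is Cohen-Macaulay. By Proposition
\ref{proper}, a basis of $N$ is a regular sequence. So all associated
subvarieties have dimension $g-1\geq3$.

If $h^1(G(-B))=0$, then $H\to G|_B$ is surjective. In that case $p(e)$ has rank
four for each $e\in\langle B\rangle$ outside the cone over $C$. By (\ref{Xj})
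for $j=g-2$, only finitely many $B$ have $h^1(G(-B))>0$. Hence the zero set of
$I$ meets $\Omega$ in dimension at most two. \qed

\subsection{Proof of Theorem \ref{A}.}
By (\ref{easy}), we must show that any $f\in V$ vanishing on $\cZ_E$ lies in
$T_E$. By Proposition \ref{sat}, for general $L\in Pic^{g+2}C$ we can write
\[
f_L=p^2\wedge c,\qquad c\in\wedge^2H^*\otimes R.
\]
Since $p(x)^2=0$, Lemma \ref{der} gives
\[
0=\partial_x^2f_L=4\,p\wedge p(x)\wedge c(x).
\]
This says that the restrictions of $p$ and $c(x)$ to $H(-x)$ have zero wedge
product. For general $x$, the six coefficients of $p|_{H(-x)}$ are linearly
independent, by Proposition \ref{rank6} for $L(-x)$. So $c(x)$ restricts to
zero on $H(-x)$. By Lemma \ref{def} there is a $t\in T_E$ with $(f-t)_L=0$.
Lemma \ref{der} then gives $(f-t)_{L(-x)}=0$ for every $x$.

Together with Corollary \ref{inj}, this shows that for general
$M\in Pic^{g+1}C$ there is a unique $t(M)\in T_E$ with $(f-t(M))_M=0$. Taking
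$L=M(x)$, we also get
\[
t(M)=t(M(x-y))\qquad\text{for general }(M,x,y).
\]
Iterating $g$ times yields $t(M)=t(M')$ for a general pair $(M,M')$. So $t(M)$
is a constant $t$ on a dense open set, and $f=t$ by Lemma \ref{der}. \qed

\section{The singular locus of $D_E$}\label{jac}

\subsection{}
In this section we prove Theorems \ref{B} and \ref{C}. Put $P=Pic^{g-1}C$ and
$D=D_E$. Let $\cF$ be the first direct image on $P$ of $E$ tensored with a
normalized Poincar\'e bundle. It has a resolution by vector bundles
\[
0\lra A\stackrel{\phi}{\lra}A'\lra\cF\lra0,\qquad\det\phi=\theta_E.
\]
The submaximal minors of $\phi$ generate the ideal $\cI$ of $W_E$. The sheaf
$\cX=\mathcal Ext^1(\cF,\cF)$ of local first order deformations of $\cF$ is a
quotient of $\mathcal Hom(A,A')$. Differentiating the determinant gives an
exact sequence
\[
0\lra\cK\lra\cX\lra\cI\cdot\cO_D(D)\lra0,
\]
in which $\cK$ is supported on $W_E$.

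Let $\iota$ be the involution $L\mapsto\omega L^{-1}$ of $P$. Relative duality
and $E\cong E^*$ give $\iota^*\mathcal Ext^1(\cF,\cO_P)\cong\cF$. Applying this
operation to deformations of $\cF$, we obtain an involution of $\cX$ over
$\iota$. It is compatible with the action of $\iota$ on deformations of $D$.

\subsection{Lemma.}\label{depth}
{\it Suppose $\dim W_E\leq g-3$. Then $\mathcal End(\cF)=\cO_D$. The sheaf
$\cX$ has no non-zero subsheaf supported in codimension $\geq4$, and its
sections extend across closed sets of codimension $\geq5$.}

\ts The map $\cO_D\to\mathcal End(\cF)$ is an isomorphism off $W_E$, which has
codimension at least two in $D$. Its source is Cohen-Macaulay and its target
has no sections supported on $W_E$. So it is an isomorphism. The complex of
vector bundles
\[
\mathcal Hom(A',A)\lra\mathcal End(A)\oplus\mathcal End(A')
\lra\mathcal Hom(A,A')
\]
has cohomology sheaves $0$, $\cO_D$, $\cX$. Hence $\cX$ has projective
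dimension at most three, and depth at least $k-3$ at points of codimension $k$.
\qed

\subsection{Proposition.}\label{inv}
{\it Suppose $\dim W_E\leq g-3$. The deformations of $E$ identify
$H^1(End_0E)$ with the invariant part of $H^0(\cX)$.}

\ts Since $g\geq4$, we have $H^i(\cO_D)=H^i(\cO_P)$ for $i\leq2$. The
local-to-global spectral sequence gives
\[
0\to H^1(\cO_P)\to Ext^1(\cF,\cF)\to H^0(\cX)\to H^2(\cO_P)\to Ext^2(\cF,\cF).
\]
Embed $C$ in its jacobian $J$, with normal bundle $N_C$, and take a theta
characteristic $\kappa$ as origin of $P$. Up to a shift, $\cF$ is the
Fourier-Mukai transform of the sheaf $\mathcal E=E\otimes\kappa$ on $J$. By
\cite{Mu}, the two sheaves have the same $Ext$ algebra, and
$H^1(\cO_P)=H^0(T_J)$ corresponds to the infinitesimal translations of
$\mathcal E$.

We have $\mathcal Ext^i_J(\mathcal E,\mathcal E)=\wedge^iN_C\otimes End\,E$.
The composite
\[
H^2(\cO_P)=\wedge^2H^0(T_J)\lra Ext^2_J(\mathcal E,\mathcal E)
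\lra H^0(\wedge^2N_C\otimes End\,E)
\]
is the natural map. A two-vector in its kernel is divisible by every tangent
vector of $C$, so it is zero. Thus
$H^0(\cX)=Ext^1_J(\mathcal E,\mathcal E)/H^0(T_J)$.

By Noether's theorem $H^0(\omega)^{\otimes2}\to H^0(\omega^2)$ is surjective.
Equivalently, $H^0(N_C)=H^0(T_J)$. The local-to-global sequence on $J$ now
gives
\[
0\lra H^1(End\,E)\lra H^0(\cX)\lra H^0(N_C\otimes End_0E)\lra0.
\]

The transform commutes with duality up to $\iota$ and a shift \cite{Mu}. So our
involution sends a deformation of $\mathcal E$ to its dual
$\mathcal Ext^{g-1}(\,\cdot\,,\cO_J)$. For $u\in End\,E$, let
$u^\dagger=tr(u)-u$ be the transpose under $E\cong E^*$. On $H^1(End\,E)$ the
involution is $u\mapsto-u^\dagger$. This is $+1$ on $H^1(End_0E)$ and $-1$ on
$H^1(\cO)$.

The class of a deformation in $N_C\otimes End\,E$ records the endomorphisms
$\epsilon u_i$ by which local equations of $C$ act on it. On the dual they act
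by $\epsilon u_i^\dagger$. So the involution is $-1$ on
$H^0(N_C\otimes End_0E)$. \qed

\subsection{Proof of Theorem \ref{B}.}
By Lemma \ref{depth} we have $\cK=0$. An element $f\in V$ vanishing on $W_E$
therefore defines a section of $\cX$. This section is invariant, because
$\iota$ acts trivially on $|2\T|$. By Proposition \ref{inv} it comes from some
$v\in H^1(End_0E)$. Then $f-\dot\theta_v$ vanishes on $D$, so $f\in T_E$. The
other inclusion is (\ref{easy}). \qed

\subsection{Proof of Theorem \ref{C}.}
For $L\notin\Sigma_E$, the Petri map
\[
H^0(E\otimes L)\otimes H^0(E\otimes\omega L^{-1})\lra H^0(\omega)
\]
kills no non-zero decomposable tensor. By Hopf's lemma its rank is at least
$2h^0(E\otimes L)-1$. Its image annihilates the tangent space to the locus
where $h^0$ is constant. Hence $\dim W_E\leq g-3$, and the closed set
\[
\Sigma'=\Sigma_E\cup\{L:\;h^0(E\otimes L)\geq3\}
\]
has codimension at least five.

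Suppose that the union $Z$ of the $(g-3)$-dimensional components of $W_E$ is
not empty. At $L\in Z\setminus\Sigma'$ the Petri map has rank three, so the
scheme $W_E$ is smooth at $L$. Near $L$ we may take $\phi$ of size $2\times2$.
Three linear combinations of its entries generate $\cI$. So there is a relation
$tr(u\phi)=0$, where $u$ is a matrix of functions and $u(L)$ spans the kernel
of the Petri map. As $L\notin\Sigma_E$, the matrix $u(L)$ is invertible.
Replacing $\phi$ by $u\phi$, we may assume that
\[
\phi=\begin{pmatrix}z_1&z_2\\z_3&-z_1\end{pmatrix},
\]
where $z_1,z_2,z_3$ are part of a coordinate system.

The identity matrix defines an element of $\cK$. It is killed by $\cI$, since
$\alpha\phi+\phi\alpha=tr(\alpha\phi)\cdot1$ for traceless $\alpha$. It also
generates $\cK$. Indeed, by the Koszul relations among the $z_i$, a traceless
$\psi$ with $tr(\psi\phi)\in(\det\phi)$ has the form $h\phi+[\alpha,\phi]$, and
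so is zero in $\cX$.

The map $T_P\to\cX$, $\partial\mapsto\partial\phi$, is intrinsic. Its image
consists of the classes of the traceless matrices. It follows that near $L$
\[
\cK\stackrel{\cong}{\lra}\cX/(\cI\cX+\operatorname{im}T_P).
\]
Outside $Z$ we have $\cK=0$, by Lemma \ref{depth}. We thus get a canonical
retraction $\rho:\cX\to\cK$ over $P\setminus\Sigma'$. It commutes with the
involution.

Let $L\in Z$ be general, and let $s_1\otimes t_1+s_2\otimes t_2$ span the
kernel of the Petri map. This tensor defines a section $\Phi$ of
$\omega\otimes End_0E$. If $\Phi=0$, then $s_1$ and $s_2$ lie in a line
subbundle. Then $L=\lambda^{-1}M$ with $\lambda\in X_j$ and
$M\in W^1_{g-1-j}$. Such $L$ depend on at most $g-4$ parameters, by \ref{sub}.
So $\Phi\neq0$.

Choose $v\in H^1(End_0E)$ with $\langle v,\Phi\rangle\neq0$. The fibre of $\cX$
at $L$ is dual to the source of the Petri map, and $v$ maps to its cup product
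there. The value of $\rho(v)$ at $L$ is therefore $\langle v,\Phi\rangle$, up
to a non-zero factor. By Lemma \ref{depth}, $\rho(v)$ extends to a non-zero
invariant section of $\cX$ whose image in $\cO_D(D)$ is zero. By Proposition
\ref{inv}, this section is a non-zero element of the kernel of $d\Delta$ at
$E$. That contradicts \cite{BV}, so $\dim W_E\leq g-4$.

It remains to bound $\Sigma_E$ in the two stated cases. If $s\wedge t=0$, then
$s\otimes t$ is a nilpotent map $E\to E\otimes\omega$. So $\Sigma_E$ is empty
when $E$ is very stable.

In general, $s$ and $t$ span one line subbundle $\ell\subset E$, of degree $-j$
say. The bundle $L$ is determined, up to finitely many choices, by the class of
$\ell$ and the divisor of $st$ in $|\omega\ell^2|$. Stratify by $j$ and by
$h=h^0(\ell^{-2})$, and put
\[
h'=h^0(\omega\ell^2)=g-1-2j+h\geq1.
\]
The subbundle $\ell$ moves in at most $h$ parameters. If $j\geq6$ and $h\leq4$,
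the corresponding $L$ therefore depend on at most $h+h'-1\leq g-6$ parameters.
If $h\geq5$, Hopf's lemma for the Petri map of $\ell^{-2}$ shows that the class
of $\ell$ moves in at most $g-(h+h'-1)$ parameters. Then $L$ depends on at most
$g-h\leq g-5$ parameters. \qed

\subsection{Remark.}\label{rem}
The hypothesis of Theorem \ref{B} fails for some stable bundles on every $C$.
Enlarge $\cO^{\oplus2}$ by elementary modifications at four distinct points, in
four distinct directions. The result is stable, because $C$ is not
hyperelliptic. It has the form $E\otimes M$ with $\det E=\cO$ and $\deg M=2$.
Then $W_E$ contains $M(B)$ for every effective divisor $B$ of degree $g-3$.
Theorem \ref{A} still determines $\bT_E$ for these bundles.

\end{document}
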